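# Sharp Unitarity Condition on Quantum Fields at Finite Planck Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unitarity of matter fields governed by the Wheeler-DeWitt equation is studied without expanding in the Planck mass. In a Lorentzian region with analytic coefficients, the violation of unitarity obeys an explicit, exponentially small bound whose exponent is optimal. The bound holds for every value of the Planck mass, any finite number of geometric variables, and unbounded, interacting matter Hamiltonians. In a Euclidean region the violation is exponentially large unless the inner product is exponentially singular. For a Bianchi I universe with a positive cosmological constant we obtain a Hilbert space of expanding solutions on which the evolution is exactly unitary.

---

Whether matter evolves unitarily once gravity is quantized is an old question, and the Wheeler-DeWitt equation allows it to be posed precisely. Kiefer and Singh [1] found non-Hermitian corrections to the matter Schrödinger equation at first order in $1/M$, where $M$ is the squared Planck mass. Kim [2] concluded that unitarity is recovered in a Lorentzian universe only as $\hbar/M\to0$, and is lost in a Euclidean one. The non-Hermitian terms were later removed order by order, through back-reaction [3,4] or a modified inner product [5] (see [6] for a review). Massar and Parentani [7] argued, for one geometric variable, that the true violation comes from backscattering into the contracting branch and is exponentially small. These arguments rest on formal series or saddle points and give no bound at a given $M$.

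In this letter we prove such a bound. We define the expanding branch by a boundary value problem in imaginary time. Its coupling to the contracting branch is then exactly a product of two exponentially small operators, and each is controlled by a convexity inequality. We show that the resulting matter state obeys the usual Schrödinger equation for large $M$, that the exponent cannot be improved, and that the conclusion fails in a Euclidean region.

Our starting point is the model of Ref. [2],

$$
\Big[-\frac{\hbar^2}{2M}\nabla^2-MV+\hat H\Big]\Psi=0 ,\tag{1}
$$

on a minisuperspace with coordinates $(t,x^i)$ in which $\nabla^2=-\partial_t^2+\partial_ig^{ij}\partial_j$. Here $g^{ij}$ is positive, the volume element is absorbed in $\Psi$, and $\hat H$ is the matter Hamiltonian. With $\epsilon=\hbar/M$, Eq. (1) reads

$$
\epsilon^2\ddot\Psi+K(t)\Psi=0,\qquad K=-\epsilon^2\partial_ig^{ij}\partial_j-2V+\frac2M\hat H .\tag{2}
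$$

We regard $\Psi(t)$ as a vector in the Hilbert space $\mathcal H$ of functions of $x$ and the matter fields. The bounds below hold for a general self-adjoint $K$, so factor-ordering terms may be added to it. With $\Pi=i\epsilon\dot\Psi$, the Klein-Gordon charge $J=2\,\mathrm{Re}\langle\Psi,\Pi\rangle$ is conserved.

To extract a matter state one must split the solutions into two branches. By a *splitting* we mean a family of operators $Z(t)$ with $G=Z+Z^\dagger$ positive and invertible. It defines

$$
\chi_+=G^{-1/2}(\Pi+Z^\dagger\Psi),\qquad \chi_-=G^{-1/2}(Z\Psi-\Pi),\tag{3}
$$

and direct substitution gives

$$
\Psi=G^{-1/2}(\chi_++\chi_-),\qquad J=\|\chi_+\|^2-\|\chi_-\|^2 .\tag{4}
$$

For finite matrices, every $J$-orthogonal decomposition into a positive and a negative part has this form. The matter state of the expanding universe is $\chi_+$. It is linear in $\Psi$ and carries the ordinary inner product of $\mathcal H$.

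Let $T$ map $(\chi_+,\chi_-)$ at $t_0$ to $(\chi_+,\chi_-)$ at $t$, and denote its blocks by $T_{\pm\pm}$. We measure the violation of unitarity by the worst case over all initial states with $\|\chi_+(t_0)\|=1$ and $\chi_-(t_0)=0$:

$$
D=\sup\big(\|\chi_+(t)\|^2-1\big)=\|T_{-+}\|^2 .\tag{5}
$$

Suppose for now that $K$ and $Z$ are bounded. Put $F=G^{1/2}$ and $R=i\epsilon\dot Z+Z^2-K$. Since $i\epsilon\dot\Pi=K\Psi$, we have

$$
i\epsilon\,\partial_t(F\chi_+)=Z^\dagger F\chi_+-R^\dagger\Psi,\qquad i\epsilon\,\partial_t(F\chi_-)=-ZF\chi_-+R\Psi .\tag{6}
$$

With $N=F^{-1}RF^{-1}$ these equations become

$$
i\epsilon\dot\chi_+=h_+\chi_+-N^\dagger\chi_-,\qquad i\epsilon\dot\chi_-=-h_-\chi_-+N\chi_+ ,\tag{7}
$$

where

$$
h_+=F^{-1}Z^\dagger F-i\epsilon F^{-1}\dot F-N^\dagger,\qquad h_-=F^{-1}ZF+i\epsilon F^{-1}\dot F-N .\tag{8}
$$

Both $h_+$ and $h_-$ are exactly Hermitian. Indeed,

$$
F(h_\pm-h_\pm^\dagger)F=\pm\big(Z^{\dagger2}-Z^2+R-R^\dagger-i\epsilon\dot G\big),
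$$

and the right side vanishes by the definition of $R$ and its adjoint. Hence $\|\chi_\pm(t)\|\le\|\chi_\pm(t_0)\|+\epsilon^{-1}\int\|N\|\,\|\chi_\mp\|\,dt$. For any $\rho\ge\epsilon^{-1}\int\|N\|\,dt$, iteration gives, in either direction of time,

$$
\|\chi_\pm(t)\|\le\|\chi_\pm(t_0)\|\cosh\rho+\|\chi_\mp(t_0)\|\sinh\rho .\tag{9}
$$

The problem is to choose $Z$ so that $N$ is small.

First, we treat the Lorentzian universe. Our condition for unitarity is that $K$ extend holomorphically to a neighborhood of the segments $z=t-is$, $0\le s\le\sigma(t)$, and that on them

$$
\mathrm{Re}\,K(t-is)\equiv\tfrac12\big(K+K^\dagger\big)\ge\kappa(t)^2>0 .\tag{10}
$$

Here $\sigma>0$ is continuously differentiable and $\kappa>0$ is continuous.

This asks little beyond analyticity and positivity on the real axis. Suppose that $K(t)\ge\kappa_0^2>0$, and that $K(t)^{-1/2}K(z)K(t)^{-1/2}$ is holomorphic and bounded in a fixed disk around $t$, uniformly in $M$. Then Cauchy's estimate gives (10) with $\kappa$ and $\sigma$ independent of $M$.

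When $t$ is the only geometric variable, the Liouville transformation lets us take $Mt$ to be the gravitational action. Then $K=1+\epsilon A$, where $A$ is a positive multiple of $\hat H$ up to a scalar of order $\epsilon$. The inequality $\mathrm{Re}\,A\ge0$, which gives $\kappa=1$, is a Hamiltonian analogue of the condition for an allowable complex metric [8]. In that case $\sigma/\epsilon$ is the imaginary part of the action in units of $\hbar$.

Let $X(z,w)$ be the operator solution of $\epsilon^2\partial_z^2X+K(z)X=0$ with $X=0$ and $P\equiv i\epsilon\partial_zX=1$ at $z=w$. We choose

$$
Z(t)=PX^{-1}\quad\text{at}\quad z=t,\quad w=t-i\sigma(t).\tag{11}
$$

This depends only on $K$ along the segment below $t$. It involves neither the state nor the initial time.

To see that (11) exists, put $u(y)=X(w+iy,w)f$ and $n=\|u\|$ for a nonzero $f\in\mathcal H$. Then $\epsilon^2u''=Ku$, $u(0)=0$ and $\epsilon u'(0)=f$. Wherever $n>0$,

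$$
nn''=\mathrm{Re}\langle u,u''\rangle+\|u'\|^2-n'^2\ge k^2n^2,\qquad k=\kappa/\epsilon .
$$

Therefore $n'\sinh ky-kn\cosh ky$ starts at zero and never decreases. It follows that $n$ is increasing, that $n'/n\ge k\coth ky$, and that $n\ge\|f\|\kappa^{-1}\sinh ky$. The operator $X$ is invertible for small $y>0$, and the last inequality keeps it invertible by continuity. At $y=\sigma$ we also have $\mathrm{Re}\langle u,Zu\rangle=\epsilon nn'$. Thus

$$
\|X^{-1}\|\le\frac{\kappa}{\sinh(\kappa\sigma/\epsilon)},\qquad G\ge2\kappa\coth(\kappa\sigma/\epsilon).\tag{12}
$$

Now let $\tilde X$ solve $\epsilon^2\partial_z^2\tilde X+\tilde XK=0$ with the same data at $w$, and put $\tilde P=i\epsilon\partial_z\tilde X$. Along the segment, $\tilde X^\dagger$ obeys the previous equation with $K^\dagger$ in place of $K$. So $\tilde X^{-1}$ satisfies the same bound as $X^{-1}$.

For any solution $Y$ of the original equation, with $Q=i\epsilon\partial_zY$, the Wronskian $\tilde XQ-\tilde PY$ is independent of $z$. For $Y=X$ it vanishes, so $Z=\tilde X^{-1}\tilde P$. For $Y=i\epsilon\partial_wX$, differentiating the initial conditions gives $Y=-1$ and $Q=0$ at $z=w$, so the Wronskian equals $1$. Consequently

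$$
i\epsilon\,\partial_w(PX^{-1})=(Q-ZY)X^{-1}=\tilde X^{-1}X^{-1}.
$$

At fixed $w$, the operator $PX^{-1}$ satisfies $i\epsilon\partial_zZ+Z^2=K$ exactly. Only the motion of the end point contributes to $R$, and we obtain the identity

$$
R=(1-i\dot\sigma)\,\tilde X^{-1}X^{-1}.\tag{13}
$$

By (12) and (13), $\|N\|\le\kappa\sqrt{1+\dot\sigma^2}/\sinh(2\kappa\sigma/\epsilon)$. Let $W$ be the unitary propagator generated by $h_+/\epsilon$. Inserting (9) in the first of Eqs. (7), we arrive at our main result.

*Under condition (10), for every value of $M$, Eq. (9) holds and*

$$
D\le\sinh^2\rho,\qquad \|T_{++}-W\|\le\cosh\rho-1,\qquad 
\rho=\int_{t_0}^{t}\frac{\kappa\sqrt{1+\dot\sigma^2}}{\epsilon\,\sinh(2\kappa\sigma/\epsilon)}\,dt' .\tag{14}
$$

For fixed $\kappa$, $\sigma$ and time interval, both quantities are $O(M^2e^{-4\kappa\sigma M/\hbar})$. The bound contains no unspecified constant. It does not involve the norm of $K$, its derivatives, its level spacings or the number of modes.

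This uniformity lets us pass to unbounded $K$. Assume that for some fixed self-adjoint $K_0\ge1$ the operator $K_0^{-1/2}K(z)K_0^{-1/2}$ is bounded and holomorphic, with real part bounded below by a positive constant on compact sets. We read (10) as an inequality of quadratic forms.

On functions $u\in L^2(0,\sigma;\mathrm{Dom}\,K_0^{1/2})\cap H^1(0,\sigma;\mathcal H)$ with $u(\sigma)=0$, the form

$$
\mathfrak a(v,u)=\frac1\epsilon\int_0^\sigma\big[\epsilon^2\langle v',u'\rangle+\langle v,K(t-is)u\rangle\big]ds\tag{15}
$$

is bounded and coercive. The values $u(0)$ fill the trace space $\mathcal T=\mathrm{Dom}\,K_0^{1/4}$ [9]. By the Lax-Milgram lemma, each $f\in\mathcal T$ determines a unique $u_f$ such that $u_f(0)=f$ and $\mathfrak a(v,u_f)=0$ whenever $v(0)=0$. We define $Z$ by $\langle v(0),Zf\rangle=\mathfrak a(v,u_f)$. For bounded $K$, integration by parts shows that this is (11). In general $Z$ maps $\mathcal T$ to its dual $\mathcal T'$ and $G$ is coercive on $\mathcal T$, so (3) is an isomorphism from $\mathcal T\times\mathcal T'$ onto $\mathcal H\times\mathcal H$.

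Let $E_m$ be the spectral projection of $K_0$ on $[1,m]$. The bounded operators $E_mKE_m$ satisfy (10) on $E_m\mathcal H$, so they obey (9) with the same $\rho$. Their boundary value problems are Galerkin approximations to (15). By Céa's lemma $Z_mE_mf\to Zf$ in $\mathcal T'$, and likewise for the adjoints. The $G_m$ are uniformly coercive on $\mathcal T$. Hence, for data in $\mathrm{Dom}\,K_0^{1/2}\times\mathcal H$, the truncated norms on the right side of (9) converge.

Such data have a unique finite-energy solution of (2), which obeys the energy identity and is the weak limit at each time of the truncated solutions (Ref. [9], Chap. 3, Sec. 8). The formula

$$
\|\chi_-\|^2=\sup_{f\in\mathcal T}\big[2\,\mathrm{Re}\langle f,Z\Psi-\Pi\rangle-\langle f,Gf\rangle\big],
$$

and its analogue for $\chi_+$, show that the left side of (9) is at most the lower limit of its truncations. Thus (9) holds for finite-energy solutions, and by density it extends to all data in $\mathcal T\times\mathcal T'$.

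Since $T$ is invertible and conserves $J$, we have $T_{++}^\dagger T_{++}=1+T_{-+}^\dagger T_{-+}$ and $T_{++}T_{++}^\dagger\ge1$. Therefore (14) *holds also for unbounded $K$*, with $W$ the unitary factor in the polar decomposition of $T_{++}$. The inequalities $G\ge2\kappa$ and $\|u_f(s)\|\le\|f\|$ survive the limit as well.

We next show that $\chi_+$ is the familiar matter state. Let $u_0$ be a smooth trial function with $u_0(0)=f$ and $u_0(\sigma)=0$. If $v$ solves the adjoint boundary value problem, then $\langle v(0),Zf\rangle=\mathfrak a(v,u_0)$. Integrating by parts and using $\|v(s)\|\le\|v(0)\|$ gives

$$
\|Zf+\epsilon u_0'(0)\|\le\frac1\epsilon\int_0^\sigma\big\|[-\epsilon^2\partial_s^2+K(t-is)]u_0\big\|\,ds .\tag{16}
$$

The same inequality holds with $Z^\dagger$ and $K^\dagger$.

Take a finite time interval, with $g^{ij}$, $V$, $\hat H$ and $\sigma$ independent of $M$, the coefficients $g^{ij}$ and $V$ smooth, and $\kappa$ bounded away from zero. Let $S$ be a smooth real solution of $\frac12(\nabla S)^2=V$ with $p=-\dot S>0$. Define the cosmological time by $\partial_\tau=\nabla S\cdot\nabla$, and let $\Phi$ solve

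$$
i\hbar\big(\partial_\tau+\tfrac12\nabla^2S\big)\Phi=\hat H\Phi .\tag{17}
$$

We assume that $\Phi$ is twice continuously differentiable in $(t,x)$ and compactly supported in $x$, and that $\hat H(t-is)\Phi$ and $\hat H(t-is)^\dagger\Phi$ are bounded in norm. Then $\Psi_0=e^{iS/\epsilon}\Phi$ solves (2) up to $O(\epsilon^2)$, and $i\epsilon\dot\Psi_0=p\Psi_0+O(\epsilon)$.

In (16) choose $u_0=\zeta(s)e^{-sp/\epsilon}\Psi_0$, where $\zeta$ is a smooth cutoff equal to $1$ near $s=0$ and to $0$ at $s=\sigma$. The leading terms cancel by the Hamilton-Jacobi equation. The integrand is $O\big((\epsilon+s)e^{-sp_0/\epsilon}\big)$, with $p_0$ the minimum of $p$ on the support of $\Phi$. Hence both $Z\Psi_0$ and $Z^\dagger\Psi_0$ equal $p\Psi_0+O(\epsilon)$.

The same estimate applied to the amplitude $2p(2p+\lambda)^{-1}\Phi$, with $\lambda\ge0$, gives

$$
(G+\lambda)^{-1}2p\Psi_0=(2p+\lambda)^{-1}2p\Psi_0+O\big(\epsilon(1+\lambda)^{-2}\big).
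$$

Integrating against $d\lambda/(\pi\sqrt\lambda)$ turns the resolvents into inverse square roots. So the components of $\Psi_0$ are $\chi_+=\sqrt{2p}\,\Psi_0+O(\epsilon)$ and $\chi_-=O(\epsilon)$. By Duhamel's formula and (9), the $O(\epsilon^2)$ error in (2) changes $\chi_\pm$ by $O(\epsilon)$. Therefore *the exact solution that starts from $\chi_+=\sqrt{2p}\,\Psi_0$, $\chi_-=0$ satisfies*

$$
\chi_+(t)=\sqrt{2p}\;e^{iS/\epsilon}\,\Phi(t)+O(\hbar/M).\tag{18}
$$

For $K=1+\epsilon A$ with bounded $A$ one obtains every order in this way. Let $\hat Z$ be a truncation of the formal series $1+\epsilon A/2-\epsilon^2(A^2/8+i\dot A/4)+\cdots$ that solves $R=0$. In (16), use $\zeta$ times the solution of $-\epsilon u'=\hat Z(t-is)u$. This shows that the series is the asymptotic expansion of (11), and (8) then gives

$$
h_+=1+\frac{\epsilon}{2}A-\frac{\epsilon^2}{8}A^2+O(\epsilon^3).\tag{19}
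$$

The non-Hermitian term $i\dot A$ of Ref. [1] cancels against $\dot F$, in agreement with Ref. [5]. Since $h_+$ is exactly Hermitian, such terms cancel at every order.

If the integral in (14) converges at $t=\infty$, unitarity can be made exact. Write $\rho_t$ for the integral from $t$ to $\infty$. By (9), the forms $\mathcal Q_t=\|\chi_+(t)\|^2+\|\chi_-(t)\|^2$ on the space of solutions satisfy

$$
e^{-2\rho_t}\mathcal Q_t\le\mathcal Q_{t'}\le e^{2\rho_t}\mathcal Q_t\qquad(t'\ge t).
$$

They therefore converge in operator norm to an equivalent form $\mathcal Q_\infty$. The involution $\eta_t$ that reverses the sign of $\chi_-(t)$ is determined by $J(\cdot,\cdot)=\mathcal Q_t(\cdot,\eta_t\,\cdot)$, so it converges in norm to an involution $\eta_\infty$. The $+1$ eigenspace $\mathcal S_+$ of $\eta_\infty$ consists of the solutions with $\chi_-(t)\to0$. On it $J=\mathcal Q_\infty$, so it is a Hilbert space with inner product $J$.

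On $\mathcal S_+$, Eqs. (4) and (9) give $J\le\|\chi_+(t)\|^2\le J\cosh^2\rho_t$. The map $\Psi\mapsto\chi_+(t)$ is also onto $\mathcal H$. For if $f$ is orthogonal to its range, the solution with $\chi_+(t)=f$ and $\chi_-(t)=0$ is $J$-orthogonal to $\mathcal S_+$. It then lies in the $-1$ eigenspace of $\eta_\infty$, which forces $\|f\|^2=J\le0$.

Let $W_t:\mathcal S_+\to\mathcal H$ be the unitary polar factor of this map. *The state $W_t\Psi$ evolves by the exactly unitary propagator $W_{t'}W_t^\dagger$, and*

$$
\|W_t\Psi-\chi_+(t)\|\le(\cosh\rho_t-1)\sqrt J .\tag{20}
$$

Second, we turn to the Euclidean universe, where $K$ takes negative values. Write $K=-\mu^2+B(t)$ with $\mu$ constant, $B\ge0$ and $\dot B\le cB$ for some $c\ge0$. The operator $B$ may be unbounded, provided that it is continuously differentiable as a form on a fixed domain. Let $f$ be a unit vector with $b_0=\langle f,B(t_0)f\rangle<\mu^2$. We work on the interval where

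$$
\gamma(t)=\big(\mu^2-b_0e^{c(t-t_0)}\big)^{1/2}
$$

is positive, and consider the solution with $\Psi=f$ and $\epsilon\dot\Psi=\gamma f$ at $t_0$.

Following the method of logarithmic convexity [10], define

$$
\nu=\epsilon\,\partial_t\ln\|\Psi\|,\qquad d=\frac{\epsilon^2\|\dot\Psi\|^2}{\|\Psi\|^2}-\nu^2\ge0,\qquad b=\frac{\langle\Psi,B\Psi\rangle}{\|\Psi\|^2}\ge0 .
$$

The energy $\epsilon^2\|\dot\Psi\|^2+\langle\Psi,K\Psi\rangle$ equals $(\nu^2+d+b-\mu^2)\|\Psi\|^2$, and its derivative is $\langle\Psi,\dot B\Psi\rangle$. Together with (2) this gives

$$
\epsilon\dot\nu=\mu^2-\nu^2+d-b,\qquad \partial_t(d+b)\le cb-\frac{4\nu d}{\epsilon}.\tag{21}
$$

As long as $\nu\ge0$, the second relation implies $d+b\le b_0e^{c(t-t_0)}$, and the first then implies $\epsilon\dot\nu\ge\gamma^2-\nu^2$. Since $\nu=\gamma$ initially and $\dot\gamma\le0$, we have $\nu\ge\gamma>0$ throughout. Hence

$$
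\|\Psi(t)\|\ge e^{\Theta},\qquad\Theta=\frac1\epsilon\int_{t_0}^t\gamma\,dt' .\tag{22}
$$

When $t$ is the only geometric variable and $Mt$ is the Euclidean action, a fixed matter state has $b_0=O(\epsilon)$ and $\mu^2=1+O(\epsilon)$. Then $\Theta$ is the Euclidean action in units of $\hbar$, up to a bounded term.

Now take any splitting for which $T$ is bounded, with $G(t_0)\ge g_0>0$ and $G(t)\ge g_1>0$. Our solution has $J=0$, so $\|\chi_+\|=\|\chi_-\|$ at all times. Equations (3) and (4) give

$$
\|\chi_-(t_0)\|\le g_0^{-1/2}\big(\|Z(t_0)f\|+\mu\big),\qquad \|\Psi(t)\|\le2g_1^{-1/2}\|\chi_-(t)\| .
$$

Conservation of $J$ gives $T_{--}T_{--}^\dagger=1+T_{-+}T_{-+}^\dagger$, so $\|\chi_-(t)\|\le2\sqrt{1+D}\,\|\chi_-(t_0)\|$. Combining these inequalities with (22), we find that *every such splitting obeys*

$$
1+D\ \ge\ \frac{g_0\,g_1}{16\,\big(\|Z(t_0)f\|+\mu\big)^2}\;e^{2\Theta}.\tag{23}
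$$

The violation, which here includes the growth of the gravitational factor, is thus exponentially large unless the splitting is itself exponentially singular.

The second alternative does occur. For finite matrices, let $X$ solve (2) with $X=1$ and $P=Z(t_0)$ at $t_0$. Then $X^\dagger P+P^\dagger X=G(t_0)$ for all $t$. So $X$ is invertible, and $Z=PX^{-1}$ has $G>0$, $R=0$ and $D=0$, whatever the sign of $K$. This is a version of the invariant inner products of Ref. [11]. Equation (23) shows that in a Euclidean region its weight $G$ must become exponentially small.

As an application, take a Bianchi I universe on a torus of unit coordinate volume, with scale factors $ae^{\beta_i}$, $\sum_i\beta_i=0$, and cosmological constant $3\mathsf H^2$. It contains a scalar field on an arbitrary finite lattice with a continuous potential $\mathcal U\ge0$. With $M=3/(4\pi G_N)$ and $\alpha=\ln a$, the constraint is

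$$
\Big[\epsilon^2\partial_\alpha^2-\epsilon^2\Delta_\beta+\mathsf H^2a^6+\frac1M\int\Big(\pi_\phi^2+a^4\sum_ie^{-2\beta_i}(\partial_i\phi)^2+2a^6\,\mathcal U\Big)\Big]\Psi=0 ,
$$

where $\int$ denotes the lattice sum. Setting $t=\mathsf Ha^3/3$ and replacing $\Psi$ by $t^{-1/2}\Psi$ gives (2) with

$$
K=1+t^{-2}B_0+t^{-2/3}B_1+B_2 .\tag{24}
$$

The $B_j$ are nonnegative and independent of $t$. The operator $B_0$ collects the kinetic terms and the constant $\epsilon^2/4$, while $B_1$ and $B_2$ are the gradient and potential terms.

All the coefficients in (24) have positive real part for $|\arg z|<\pi/4$. So (10) holds with $\kappa=1$ and $\sigma=\theta t$ for any $0<\theta<1$, and we may take $K_0=K(1)$. The integral in (14) is elementary:

$$
\rho_t=\frac{\sqrt{1+\theta^2}}{2\theta}\,\ln\coth\frac{\theta\,\mathsf Ha^3}{4\pi G_N\hbar}.\tag{25}
$$

From the volume $a^3$ into the infinite future, the violation never exceeds $\sinh^2\rho_t$. For large volume this is asymptotic to $(1+\theta^{-2})\exp(-\theta\mathsf Ha^3/\pi G_N\hbar)$. Equation (20) supplies a Hilbert space of expanding universes with exactly unitary evolution. These statements hold for any coupling strength and any matter energy. At fixed bare cosmological constant they are also independent of the lattice spacing.

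Finally, we test the exponent on the solvable one-level model

$$
K=1+\epsilon A_0\,\mathrm{sech}^2\frac{\pi t}{2\sigma_0},\qquad A_0>0 .\tag{26}
$$

Condition (10) holds for every $\sigma<\sigma_0$ with $\kappa=1-O(\epsilon)$. On the interval $|t|\le\epsilon^{-2}$, Eq. (14) therefore gives $D=O(\epsilon^{-6}e^{-4\sigma/\epsilon})$. For the ordinary splitting $Z=1$ at $t=\pm\infty$, the known ratio of reflection to transmission [12] is

$$
D_0=\frac{\cos^2\big(\frac\pi2\sqrt{1+16A_0\sigma_0^2/\pi^2\epsilon}\,\big)}{\sinh^2(2\sigma_0/\epsilon)} .\tag{27}
$$

Let $\epsilon\to0$ through the values at which the numerator equals $1$. Replacing $t=\pm\infty$ by $t=\pm\epsilon^{-2}$ changes the reflection amplitude by less than any $e^{-C/\epsilon}$.

Consider any rule that assigns a splitting to each $K$ and gives a constant $Z_c$ for $K\equiv1$. Suppose that for (26) it returns $Z_c$ at $t=\pm\epsilon^{-2}$, up to an error $o(e^{-2\sigma_0/\epsilon})\,\mathrm{Re}\,Z_c$. Our own rule does so by (16), since $K-1$ is negligible there.

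In one dimension $\|T\|=e^{\ell}$, where $\sinh^2\ell=D$. Let $\ell_0$ correspond to $D_0$, and let $e^\delta$ be the norm of the matrix that changes the splitting from $1$ to $Z_c$. For $K\equiv1$ the rule reaches $\ell=2\delta$ after a quarter period. For (26), submultiplicativity of the norm gives $\ell\ge\ell_0-2\delta-o(\ell_0)$. One of the two models thus has $\ell\ge(\frac12-o(1))\ell_0$, that is,

$$
D\ge\big(1-o(1)\big)\,e^{-4\sigma_0/\epsilon}.\tag{28}
$$

Both models satisfy (10) with $\sigma$ arbitrarily close to $\sigma_0$. Hence *no such rule can improve the exponent $4\kappa\sigma/\epsilon$ in (14)*.

To summarize, the asymptotic unitarity found in Ref. [2] has been replaced by an inequality at finite Planck mass with an optimal exponent, and the Euclidean violation by a lower bound valid for every splitting. Our results concern a single Hamiltonian constraint, and (14) requires analytic coefficients and a positive $K$. They do not cover passage through a turning point, or the local constraints and renormalization of the full theory.

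The closest earlier work on the Wheeler-DeWitt equation is that of Massar and Parentani [7], to whom we owe the identification of the violation with backscattering. In our notation they use $Z=K^{1/2}$, for which $R$ is of first order in $\epsilon$. They treat one geometric variable and estimate the net backscattering by a saddle point in the instantaneous eigenbasis. Equation (14) is a proven bound, holds at all intermediate times and in any minisuperspace dimension, and needs no eigenbasis. References [4,5] establish unitarity within the formal expansion in $1/M$, which cannot detect terms of the size (28).

Exponentially small transitions are also known rigorously in adiabatic theory [13], in some cases with precise rates [14], and for Klein-Gordon systems with analytic potentials [15]. Those results are asymptotic and contain unspecified constants. Inequality (9) is the operator form of Visser's scalar bound [16]. Defining positive frequency by a Dirichlet problem in imaginary time is the method of Gérard and Wrochna [17], who used it on a single Cauchy surface to construct Hadamard states. Defining a Hilbert space through a limit of quadratic forms follows Higuchi and Wald [18]. The new step here is to move the Dirichlet boundary along with the time. This leads to the identity (13), and through (12) to a closed bound that, to our knowledge, has not been obtained before.

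---

[1] C. Kiefer and T. P. Singh, Phys. Rev. D **44**, 1067 (1991).

[2] S. P. Kim, Phys. Lett. A **205**, 359 (1995).

[3] C. Bertoni, F. Finelli and G. Venturi, Class. Quantum Grav. **13**, 2375 (1996).

[4] C. Kiefer and D. Wichmann, Gen. Relativ. Gravit. **50**, 66 (2018), arXiv:1802.01422.

[5] L. Chataignier and M. Krämer, Phys. Rev. D **103**, 066005 (2021), arXiv:2011.06426.

[6] L. Chataignier, C. Kiefer and P. Moniz, Class. Quantum Grav. **40**, 223001 (2023), arXiv:2306.14948.

[7] S. Massar and R. Parentani, Phys. Rev. D **59**, 123519 (1999), arXiv:gr-qc/9812045.

[8] J. Louko and R. D. Sorkin, Class. Quantum Grav. **14**, 179 (1997); M. Kontsevich and G. Segal, Q. J. Math. **72**, 673 (2021).

[9] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I (Springer, 1972), Chap. 1, Sec. 3, and Chap. 3, Sec. 8.

[10] S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. **20**, 207 (1967).

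[11] A. Mostafazadeh, Class. Quantum Grav. **20**, 155 (2003), arXiv:math-ph/0209014.

[12] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), Sec. 25, Problem 4.

[13] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[14] A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993); A. Martinez, J. Math. Phys. **35**, 3889 (1994).

[15] G. Nenciu and V. Sordoni, J. Math. Phys. **45**, 3676 (2004).

[16] M. Visser, Phys. Rev. A **59**, 427 (1999), arXiv:quant-ph/9901030.

[17] C. Gérard and M. Wrochna, Commun. Math. Phys. **366**, 29 (2019), arXiv:1706.08942.

[18] A. Higuchi and R. M. Wald, Phys. Rev. D **51**, 544 (1995), arXiv:gr-qc/9407038.
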